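\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue}

\newcommand{\graf}{\mathsf{\Gamma}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\mathfrak{p}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}

\title[Graph braid groups and localization]{Asymptotic Betti numbers of graph braid groups via localization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By localizing the \'{S}wi\k{a}tkowski complex at prime ideals, we obtain a short proof, valid over every field, of the formula of An, Drummond-Cole, and Knudsen for the growth of the Betti numbers of graph braid groups.
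\end{abstract}

\maketitle

\section{Introduction}

Configuration spaces of graphs, the classifying spaces of the graph braid groups \cite{Abrams}, have been studied homologically for a quarter of a century \cite{Swiatkowski,KoPark,Ramos,ADK19,ADK20}. Given a graph $\graf$, meaning a finite CW complex of dimension $1$, let
\[B_k(\graf)=\{X\subseteq\graf : |X|=k\}\]
be the space of unordered configurations of $k$ points. The individual Betti numbers of these spaces are hard to compute, but An, Drummond-Cole, and Knudsen discovered that their growth in $k$ obeys an elementary formula \cite{ADK22}. The purpose of this note is to give a short proof of that formula.

A vertex $w$ is \emph{essential} if its valence $d(w)$ is at least $3$. For a set $W$ of essential vertices, put
\[\Delta^W_\graf=|\pi_0(\graf\setminus W)|\qquad\text{and}\qquad m_W=\prod_{w\in W}(d(w)-2).\]
The largest value of $\Delta^W_\graf$ with $|W|=i$ is the \emph{Ramos number} $\Delta^i_\graf$. We call $W$ \emph{$i$-optimal} if $|W|=i$ and $\Delta^W_\graf=\Delta^i_\graf$.

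\begin{theorem}[An--Drummond-Cole--Knudsen]\label{thm:main}
Let $\graf$ be a connected graph having an essential vertex, and suppose that $\Delta=\Delta^i_\graf>1$. Over any field $\F$,
\[\dim H_i(B_k(\graf);\F)=\Bigg(\sum_{W\ i\text{-optimal}}m_W\Bigg)\frac{k^{\Delta-1}}{(\Delta-1)!}+O(k^{\Delta-2}).\]
\end{theorem}

The sum is positive, so the ratio of the Betti number to the leading term tends to $1$, which is the form of the statement in \cite{ADK22}. The hypothesis on $\Delta^i_\graf$ presupposes that there are at least $i$ essential vertices; otherwise $H_i$ vanishes, by Theorem \ref{thm:model}. Loops and multiple edges are allowed.

\subsection{Generators and torsion}
Two companions to the formula appear in \cite{ADK22}. One concerns the span $T_{i,k}\subseteq H_i(B_k(\graf);\F)$ of the \emph{tori}. These are the classes obtained by exchanging a pair of particles near each of $i$ distinct essential vertices and then adding particles to edges. The other concerns torsion, which is now known to occur with every finite order \cite{An}. It is shown in \cite{ADK22} that homology modulo tori and torsion are both negligible against $k^{\Delta^i_\graf-1}$. Our method gives a sharper bound.

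\begin{proposition}\label{prop:extra}
Let $\graf$ be a connected graph with at least $i\geq1$ essential vertices. The codimension of $T_{i,k}$ and the logarithm of the order of the torsion subgroup of $H_i(B_k(\graf);\Z)$ are both $O(k^{\Delta^{i-1}_\graf-1})$.
\end{proposition}

The gap between $\Delta^{i-1}_\graf$ and $\Delta^i_\graf$ can be arbitrarily large: for two vertices joined by $n\geq3$ edges, $\Delta^1_\graf=1$ and $\Delta^2_\graf=n$. The proposition is proved in Section \ref{section:extra} and plays no part in the proof of Theorem \ref{thm:main}.

\subsection{Idea of proof}
The homology in question is computed by a tensor product of two-term complexes $R^{d(v)-1}\to R$, one for each essential vertex, where $R$ is the polynomial ring on the edges. The entries of these maps are differences of edges. The leading term in the growth of a graded $R$-module can be read off from its localizations at primes, so we localize \emph{before} taking homology. As soon as one difference of edges at $v$ becomes invertible, a copy of $R$ cancels, and the factor at $v$ reduces to a free module of rank $d(v)-2$ in degree $1$. If this happens at more than $i$ vertices, then the localization of $H_i$ vanishes. If it happens on a set $W$ of exactly $i$ vertices, then we are left with $m_W$ copies of a zeroth homology group (Proposition \ref{prop:local}). Primes at which it happens at fewer than $i$ vertices contribute only lower order terms, so the homology there need not be computed.

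\subsection{Relation to previous work}
Ramos introduced $\Delta^i_\graf$ and showed that it controls the degree of growth for trees \cite{Ramos}. The degree for general graphs was found in \cite{ADK20}. The original proof of Theorem \ref{thm:main} builds on that paper. It introduces a Serre category of tame modules, shows by induction on the first Betti number of $\graf$ that homology modulo tori is tame, and counts tori using a spectral sequence and relations among star classes \cite{ADK22}. (There is also a correction \cite{ADKcorr}, which we have not seen.) Hainaut, Knudsen, and Wawrykow gave a second proof in characteristic zero, as a special case of their work on ordered configurations \cite[Thm.~1.3, Rmk.~1.4]{HKW}. They use a spectral sequence of modules over twisted algebras and bound its Tor terms by induction on the homological degree.

The proof below uses no spectral sequence, no induction on the graph or the degree, and no relations among homology classes. It does not assume the degree of growth found in \cite{ADK20}. It quotes two results: the chain model, on which both earlier proofs also rely in some form, and the existence of prime filtrations.

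Several ingredients are borrowed. The rings $R/P_W$ and the cycles \eqref{eq:star} are those used to construct independent tori in \cite[\S2.4]{ADK22}. Lemma \ref{lem:monotone} is known, and our argument for it is the same as that of \cite[\S3.1]{HKW}. Computing a leading coefficient from lengths at minimal primes is classical \cite[\S I.7]{Hartshorne}. Locating the support of the homology of a free complex one point at a time is familiar from the theory of jump loci \cite{PS14}, where subspaces indexed by vertex cuts arise for right-angled Artin groups \cite[Thm.~5.5]{PS06}. What we believe to be new is Proposition \ref{prop:local}, together with the observation that it suffices for the whole theorem.

\subsection{Conventions}
From now on, $\graf$ is connected and has an essential vertex. Erasing a bivalent vertex changes neither the space $\graf$ nor its essential vertices, so we assume that every vertex is univalent or essential. We write $E$ for the set of (open) edges and $V$ for the set of \emph{essential} vertices. The ring $R=\F[E]$ is graded by \emph{weight}, each edge having weight $1$, and $M_k$ is the weight $k$ part of a graded module $M$. Degree means homological degree. Tensor products are taken over $R$ or the relevant localization, and constants in $O(-)$ may depend on everything but $k$.

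\section{Preliminaries}

This section assembles the standard topology, combinatorics, and algebra that we need.

\subsection{The \'{S}wi\k{a}tkowski complex}
Given $v\in V$ of valence $d$, number the half-edges at $v$, and let $e_1,\dots,e_d$ be the corresponding edges, so that a loop is listed twice. Define a complex in degrees $1$ and $0$ by
\[K_v=\Big(Rx_2\oplus\dots\oplus Rx_d\xrightarrow{\ \partial\ }R\Big),\qquad \partial x_r=e_r-e_1,\]
where each $x_r$ has weight $1$. The (reduced) \emph{\'{S}wi\k{a}tkowski complex} is
\[S=\bigotimes_{v\in V}K_v.\]
In the notation of \cite{ADK19}, $x_r$ is the difference of half-edges $h_r-h_1$. We have omitted the univalent vertices, each of which contributes the trivial factor $R$. The following result, which goes back to \cite{Swiatkowski}, is \cite[Thm.~4.5 and Prop.~4.9]{ADK19}; see \cite[\S2.3]{ADK20} for general coefficients.

\begin{theorem}\label{thm:model}
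For all $i$ and $k$, there is an isomorphism $H_i(B_k(\graf);\F)\cong H_i(S)_k$. The same holds with $\Z$ in place of $\F$ throughout.
\end{theorem}

Since $R$ is Noetherian, $H_i(S)$ is a finitely generated graded $R$-module.

\subsection{Removing vertices}
Let $I_v\subseteq R$ be the image of the differential of $K_v$, that is, the ideal generated by the differences of edges at $v$. For $W\subseteq V$, set
\[P_W=\sum_{v\in V\setminus W}I_v.\]
Passing to $R/P_W$ identifies two edges exactly when they are linked by a chain of edges in which consecutive members share a vertex outside $W$. Every component of $\graf\setminus W$ contains an edge, so
\begin{equation}\label{eq:quotient}
R/P_W\cong\F[\pi_0(\graf\setminus W)]
\end{equation}
is a polynomial ring on $\Delta^W_\graf$ variables of weight $1$. In particular, $P_W$ is prime.

\begin{lemma}\label{lem:monotone}
Suppose that $\Delta^i_\graf>1$. If $W\subseteq V$ and $|W|<i$, then $\Delta^W_\graf<\Delta^i_\graf$.
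\end{lemma}
\begin{proof}
If $W$ is empty, then $\Delta^W_\graf=1$. Otherwise, $W$ is a nonempty proper subset of $V$. The subgraph spanned by $V$ is connected, since all other vertices are univalent, so some edge $e$ joins a vertex of $W$ to a vertex $u\in V\setminus W$. Deleting $u$ disconnects its component of $\graf\setminus W$, because $e$ becomes a component by itself and $u$ has another edge. Thus $\Delta^{W\cup\{u\}}_\graf>\Delta^W_\graf$. Repeat until the set has $i$ elements.
\end{proof}

\subsection{Prime filtrations}
A finitely generated graded module $M$ over a Noetherian graded ring, such as $R$, has a \emph{prime filtration} \cite[Prop.~I.7.4]{Hartshorne}. This is a chain of graded submodules $0=M^0\subseteq\dots\subseteq M^n=M$ in which each $M^j/M^{j-1}$ is isomorphic, up to a shift in weight, to $R/\p_j$ for a homogeneous prime $\p_j$.

\begin{lemma}\label{lem:filtration}
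Let $\p_1,\dots,\p_n$ be the primes of a prime filtration of $M$.
\begin{enumerate}
\item Each localization $M_{\p_j}$ is nonzero.
\item If a prime $\p$ properly contains none of the $\p_j$, then the number of indices $j$ with $\p_j=\p$ is the length of the $R_\p$-module $M_\p$.
\end{enumerate}
\end{lemma}
\begin{proof}
Localization is exact, so $M_\p$ has a filtration with quotients $(R/\p_j)_\p$. Such a quotient is the residue field of $R_\p$ if $\p_j=\p$, and it is zero if $\p_j\not\subseteq\p$.
\end{proof}

\begin{lemma}\label{lem:growth}
If $A$ is a polynomial ring over $\F$ on $c\geq1$ variables of weight $1$ and $J$ is a nonzero homogeneous ideal, then
\[\dim A_k=\frac{k^{c-1}}{(c-1)!}+O(k^{c-2})\qquad\text{and}\qquad\dim(A/J)_k=O(k^{c-2}).\]
\end{lemma}
\begin{proof}
We have $\dim A_k=\binom{k+c-1}{c-1}$. If $f\in J$ is nonzero of weight $t$, then multiplication by $f$ embeds $A_{k-t}$ in $J_k$, so $\dim(A/J)_k\leq\dim A_k-\dim A_{k-t}$.
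\end{proof}

\section{Localization and growth}

We first calculate the localizations of $H_i(S)$ that matter and then deduce Theorem \ref{thm:main} by counting the terms of a prime filtration.

\subsection{Homology at a prime}
To a prime ideal $\p\subseteq R$ we attach the set
\[W(\p)=\{v\in V: I_v\not\subseteq\p\}.\]
For example, a labeling of the edges by elements of $\F$ determines a maximal ideal, and the associated set consists of the vertices at which different labels meet. Directly from the definitions,
\begin{equation}\label{eq:containments}
P_{W(\p)}\subseteq\p\qquad\text{and}\qquad W(P_U)\subseteq U\quad\text{for all }U\subseteq V.
\end{equation}

\begin{proposition}\label{prop:local}
Let $\p$ be a prime of $R$, and write $W=W(\p)$. Then
\[H_i(S)_\p\cong\begin{cases}0&\text{if }|W|>i,\\ (R/P_W)_\p^{\oplus m_W}&\text{if }|W|=i.\end{cases}\]
\end{proposition}
\begin{proof}
Let $w\in W$. One of the generators $e_r-e_1$ of $I_w$ lies outside $\p$ and so is a unit in $R_\p$; say it is $e_2-e_1$. The cycles
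\begin{equation}\label{eq:star}
a_r=(e_2-e_1)x_r-(e_r-e_1)x_2,\qquad 3\leq r\leq d(w),
\end{equation}
together with $x_2$, then form a basis of $(K_w)_\p$ in degree $1$. Hence $(K_w)_\p=Z_w\oplus C_w$ as complexes, where $Z_w$ is free on the $d(w)-2$ cycles $a_r$, and
\[C_w=\Big(R_\p x_2\xrightarrow{\ \cong\ }R_\p\Big)\]
is contractible. The tensor product of a contractible complex with any complex is contractible. Therefore $H_*(S)_\p=H_*(S_\p)$ is the homology of
\[\bigotimes_{w\in W}Z_w\ \otimes\bigotimes_{v\in V\setminus W}(K_v)_\p.\]
The first factor is a free module of rank $m_W$ concentrated in degree $|W|$. The second vanishes in negative degrees, and its zeroth homology is $R_\p/\sum_{v\in V\setminus W}I_vR_\p=(R/P_W)_\p$. Both cases follow.
\end{proof}

\subsection{Counting primes}
Assume that $\Delta=\Delta^i_\graf>1$. Fix a prime filtration of $M=H_i(S)$, with primes $\p_1,\dots,\p_n$, and write $W_j=W(\p_j)$. Since $M_{\p_j}\neq0$, Proposition \ref{prop:local} shows that
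\begin{equation}\label{eq:bound}
|W_j|\leq i\qquad\text{for every }j.
\end{equation}

\begin{lemma}\label{lem:count}
The primes $P_W$ with $W$ $i$-optimal are distinct, and each such $P_W$ occurs exactly $m_W$ times among $\p_1,\dots,\p_n$.
\end{lemma}

We prove this after explaining how it yields the theorem.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:model}, there are integers $t_j$ such that
\[\dim H_i(B_k(\graf);\F)=\dim M_k=\sum_{j=1}^n\dim(R/\p_j)_{k-t_j}.\]
We estimate each term using \eqref{eq:quotient} and Lemma \ref{lem:growth}. If $\p_j=P_W$ for an $i$-optimal set $W$, then the $j$th term is $k^{\Delta-1}/(\Delta-1)!+O(k^{\Delta-2})$. By Lemma \ref{lem:count}, the number of such terms is the sum of $m_W$ over the $i$-optimal sets.

Consider any other index $j$. By \eqref{eq:containments}, $R/\p_j$ is a quotient of the polynomial ring $R/P_{W_j}$. If $W_j$ is $i$-optimal, then this ring has $\Delta$ variables and the quotient is proper. If not, then the ring has fewer than $\Delta$ variables, by \eqref{eq:bound} and Lemma \ref{lem:monotone}. In both cases the $j$th term is $O(k^{\Delta-2})$.
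\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:count}]
Let $W$ be $i$-optimal, and put $\p=P_W$ and $U=W(\p)$. By \eqref{eq:containments}, we have $U\subseteq W$ and $P_U\subseteq P_W$. Thus $R/P_U$ surjects onto $R/P_W$, and comparing dimensions in weight $1$ gives $\Delta^U_\graf\geq\Delta$. Lemma \ref{lem:monotone} forces $U=W$. In particular, $P_W$ determines $W$, and Proposition \ref{prop:local} shows that $M_\p\cong(R/\p)_\p^{\oplus m_W}$ has length $m_W$.

Now suppose that $\p_j\subseteq\p$. Then $W_j\supseteq W(\p)=W$, so $W_j=W$ by \eqref{eq:bound}, and $\p=P_{W_j}\subseteq\p_j$ by \eqref{eq:containments}. Hence $\p$ properly contains none of the $\p_j$, and Lemma \ref{lem:filtration}(2) gives the count.
\end{proof}

\begin{remark}
The argument shows why the case $i=\Delta^1_\graf=1$ is different. There, $P_{\{w\}}=P_\varnothing$ for every $w\in V$. Since $W(P_\varnothing)=\varnothing$, nothing cancels at this prime, and Proposition \ref{prop:local} says nothing about $H_1$. For that case, see \cite{KoPark}.
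\end{remark}

\section{Tori and torsion}\label{section:extra}

The supplementary estimates of the introduction come from the same local calculation.

\begin{proof}[Proof of Proposition \ref{prop:extra}]
Suppose that $N$ is a finitely generated graded $R$-module with $N_\p=0$ whenever $|W(\p)|\geq i$. By Lemma \ref{lem:filtration}(1) and \eqref{eq:containments}, each prime in a prime filtration of $N$ contains some $P_W$ with $|W|<i$. Deleting a vertex never lowers the number of components, so $\Delta^W_\graf\leq\Delta^{i-1}_\graf$. It follows from Lemma \ref{lem:growth} that $\dim N_k=O(k^{\Delta^{i-1}_\graf-1})$.

Under Theorem \ref{thm:model}, multiplication by an edge adds a particle to that edge \cite[Thm.~2.10]{ADK20}. The cycle \eqref{eq:star} is the standard representative of a star class, the exchange of two particles at $w$, and a tensor product of such cycles at distinct vertices represents their external product \cite[\S5]{ADK19}. So the tori span a graded submodule $T\subseteq H_i(S)$ containing the classes of all $i$-fold products of this kind. The proof of Proposition \ref{prop:local} shows that these products generate $H_i(S)_\p$ whenever $|W(\p)|\geq i$. Taking $N=H_i(S)/T$ gives the first estimate.

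For the second, replace $\F$ by $\Z$. Then \eqref{eq:quotient}, \eqref{eq:containments}, Lemma \ref{lem:filtration}, and Proposition \ref{prop:local} hold with the same proofs. Let $N\subseteq H_i(S)$ be the graded submodule of elements of finite order. If $|W(\p)|\geq i$, then $H_i(S)_\p$ is either zero or free over a localization of an integral polynomial ring. It is therefore torsion-free as a group, and $N_\p=0$. As before, each prime $\p_j$ in a prime filtration of $N$ contains some $P_W$ with $|W|<i$. It also contains a prime number $p_j$, since the domain $R/\p_j$ is a torsion group. Thus $R/\p_j$ is a graded quotient of a polynomial ring over $\Z/p_j$ on at most $\Delta^{i-1}_\graf$ variables. Summing over $j$ gives $\log|N_k|=O(k^{\Delta^{i-1}_\graf-1})$.
\end{proof}

\begin{thebibliography}{ADK22}

\bibitem[Abr00]{Abrams}
A.~Abrams, \emph{Configuration spaces and braid groups of graphs}, Ph.D. thesis, UC Berkeley, 2000.

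\bibitem[An26]{An}
B.~H. An, \emph{Torsion of every finite order in the homology of graph braid groups}, arXiv:2610.04305.

\bibitem[ADK19]{ADK19}
B.~H. An, G.~C. Drummond-Cole, and B.~Knudsen, \emph{Subdivisional spaces and graph braid groups}, Doc. Math. \textbf{24} (2019), 1513--1583.

\bibitem[ADK20]{ADK20}
B.~H. An, G.~C. Drummond-Cole, and B.~Knudsen, \emph{Edge stabilization in the homology of graph braid groups}, Geom. Topol. \textbf{24} (2020), 421--469.

\bibitem[ADK22]{ADK22}
B.~H. An, G.~C. Drummond-Cole, and B.~Knudsen, \emph{Asymptotic homology of graph braid groups}, Geom. Topol. \textbf{26} (2022), 1745--1771. References are to the preprint, arXiv:2005.08286.

\bibitem[ADKc]{ADKcorr}
B.~H. An, G.~C. Drummond-Cole, and B.~Knudsen, \emph{Correction to the article Asymptotic homology of graph braid groups}, Geom. Topol., as cited in \cite{An}.

\bibitem[HKW25]{HKW}
L.~Hainaut, B.~Knudsen, and N.~Wawrykow, \emph{Representation asymptotics in the homology of pure graph braid groups}, arXiv:2510.00201.

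\bibitem[Har77]{Hartshorne}
R.~Hartshorne, \emph{Algebraic geometry}, Graduate Texts in Mathematics, vol.~52, Springer, 1977.

\bibitem[KP12]{KoPark}
K.~H. Ko and H.~W. Park, \emph{Characteristics of graph braid groups}, Discrete Comput. Geom. \textbf{48} (2012), 915--963.

\bibitem[PS06]{PS06}
S.~Papadima and A.~I. Suciu, \emph{Algebraic invariants for right-angled Artin groups}, Math. Ann. \textbf{334} (2006), 533--555.

\bibitem[PS14]{PS14}
S.~Papadima and A.~I. Suciu, \emph{Jump loci in the equivariant spectral sequence}, Math. Res. Lett. \textbf{21} (2014), 863--883.

\bibitem[Ram18]{Ramos}
E.~Ramos, \emph{Stability phenomena in the homology of tree braid groups}, Algebr. Geom. Topol. \textbf{18} (2018), 2305--2337.

\bibitem[\'{S}wi01]{Swiatkowski}
J.~\'{S}wi\k{a}tkowski, \emph{Estimates for homological dimension of configuration spaces of graphs}, Colloq. Math. \textbf{89} (2001), 69--79.

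\end{thebibliography}

\end{document}
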